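\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\title{A short proof that one \texorpdfstring{$c$}{c}-packed curve suffices\\ for approximating the Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gudmundsson, Mai and Wong proved that the Fr\'echet distance between two polygonal curves can be $(1+\varepsilon)$-approximated in nearly-linear time as soon as one of them is $c$-packed. We give a short, self-contained proof of their theorem. Its core is a convexity argument: if every ball of radius $3r$ meets at most $k$ edges of one curve, then at most $k(n+m)$ cells of the free space at threshold $r$ are reachable, whatever the other curve is. Here $n$ and $m$ are the numbers of vertices. A bisection then approximates the distance in $O(c(n+m)(\varepsilon^{-1}+\log(n+m)))$ time.
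\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves while respecting the order of their points. If a dog follows one curve and its owner follows the other, and neither may turn back, then it is the length of the shortest leash that lets both finish.

Alt and Godau~\cite{AG} showed how to compute this distance for polygonal curves in nearly-quadratic time, and there are conditional lower bounds against doing much better, even for small approximation factors~\cite{Bri,BOS}. Faster algorithms exist for realistic inputs. Driemel, Har-Peled and Wenk~\cite{DHW} call a curve \emph{$c$-packed} if no ball contains more of its length than $c$ times the radius. For two such curves with $n$ and $m$ vertices, they obtain a $(1+\varepsilon)$-approximation in $O(c(n+m)(\varepsilon^{-1}+\log(n+m)))$ time.

Gudmundsson, Mai and Wong~\cite{GMW} posed and solved the following problem.

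\begin{problem}
\label{problem:main}
Given a $c$-packed curve $P$ with $n$ vertices and an arbitrary curve $Q$ with $m$ vertices, both in $\mathbb R^d$, compute a $(1+\varepsilon)$-approximation of their Fr\'echet distance in nearly-linear time.
\end{problem}

Their solution takes $O(c^3(n+m)\log^{2d+1}(n)\log m)$ time for constant $\varepsilon$. It combines range searching, a data structure for Fr\'echet queries, well-separated pairs and parametric search. Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO} later gave a much simpler solution, which takes $O(c\frac{n+m}{\varepsilon}\log\frac{n+m}{\varepsilon})$ time.

We give a still simpler one. Theorem~\ref{theorem:main} solves Problem~\ref{problem:main} in $O(c(n+m)(\varepsilon^{-1}+\log(n+m)))$ time, the bound that~\cite{DHW} achieves for two $c$-packed curves. This implies the main theorem of~\cite{GMW} for all values of its parameters (Corollary~\ref{corollary:gmw}). The only outside ingredients are the triangle inequality for the Fr\'echet distance and the propagation step of Alt and Godau, whose proof we recall.

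\subsection{Related work}

The closest work is that of Conradi et al.~\cite{CHHO}, which contains the simplest previous proof that we know of. For a threshold $r$, they bound the number of cells of the free space diagram that contain a free point. They quote from~\cite{DHW} that the simplification of $P$ is $6c$-packed, and prove by a projection argument that the long edges of $Q$ are $6c$-packed too. They then count the cells of short edges and of long edges separately. The resulting bound grows with $d_F(P,Q)/r$, so their search must guard against small thresholds. One version descends from a polynomial over-estimate, supplied by a separate algorithm such as~\cite{CF}. The other starts from an exponential over-estimate~\cite{BM}, and uses timeouts and guesses of $c$.

We count only the cells that are \emph{reachable}. The count (Lemma~\ref{lemma:count}) does not mention lengths, and it needs no packedness statement about $Q$ or about the simplification. It also holds at every threshold, so an ordinary bisection completes the algorithm.

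To our knowledge Lemma~\ref{lemma:count} is new. The framework around it is not. Greedy simplification, measuring the running time by reachable cells, and refining a rough estimate with an approximate decider all come from~\cite{DHW}; see also~\cite{BK,BDHR} for such refinements. That $Q$ inherits structure from a curve matched to it is the idea behind the long-edge lemma of~\cite{CHHO}. Blank~\cite{Bla} and van der Horst and Ophelders~\cite{HO} let matched parts of one curve stand in for the other, and lose a factor of three in the approximation. A similar factor appears below, but only in the running time. The paper~\cite{HO} also derives a polynomial over-estimate from a ``diagonal'' matching. Lemma~\ref{lemma:estimate} is in the same spirit, and we claim no novelty for it.

Among neighbouring results, van der Hoog, Rotenberg and Wong~\cite{HRW} treat the discrete Fr\'echet distance with one $c$-packed curve, and Deryckere, Gudmundsson, van Renssen and Wong~\cite{DGRW} match a $c$-packed curve to a graph. When both curves are $c$-packed, Bringmann and K\"unnemann~\cite{BK} improve the dependence on $\varepsilon$, and Blank, Driemel, Har-Peled and Richter~\cite{BDHR} remove the logarithmic dependence on the input size.

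\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and $B(q,R)$ for the closed ball with centre $q$ and radius $R$. The dimension $d$ is fixed. We work in the usual real RAM, with square roots. Logarithms in running times are taken to be at least $1$.

A polygonal curve $P=p_1\ldots p_n$, with $n\geq2$, is the map $P:[1,n]\to\mathbb R^d$ that sends each integer $i$ to $p_i$ and is affine in between. Its restriction to $[s,t]$ is $P\langle s,t\rangle$. The curve is $c$-packed if its length inside every ball $B(q,R)$, counted with multiplicity, is at most $cR$. We assume $c\geq1$, which is automatic if $P$ has positive length.

A path in the plane is \emph{monotone} if both of its coordinates are non-decreasing. A \emph{matching} of $P$ and $Q=q_1\ldots q_m$ is a monotone path from $(1,1)$ to $(n,m)$. Its \emph{width} is the maximum of $\|P(x)-Q(y)\|$ over its points $(x,y)$. The Fr\'echet distance $d_F(P,Q)$ is the infimum of the widths of all matchings.

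\section{Decision algorithm}
\label{section:decision}

This section shows how to compare $d_F(P,Q)$ with a threshold $r$, up to an additive error $\mu$. We first simplify $P$ so that few edges meet any small ball (Section~\ref{section:simplification}). We then show that this property alone makes the classical decision procedure fast (Section~\ref{section:fuzzy}).

\subsection{Simplification}
\label{section:simplification}

We use the greedy rule of~\cite{DHW}. Keep $p_1$, and go through the remaining vertices in order, keeping a vertex if it is at distance at least $\mu$ from the one most recently kept. Keep $p_n$ in any case. The kept vertices form a curve $K$, which takes $O(n)$ time to compute. Every edge of $K$ but the last has length at least $\mu$.

\begin{lemma}
\label{lemma:simplification}
If $P$ is $c$-packed and $\mu>0$, then
\begin{enumerate}[a)]
\item $d_F(P,K)\leq\mu$, and
\item every ball of radius $R$ meets at most $c(R/\mu+2)+1$ edges of $K$.
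\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_sp_t$ be an edge of $K$. The vertices $p_s,\ldots,p_{t-1}$ lie in $B(p_s,\mu)$. Match $P\langle s,t-1\rangle$ to the point $p_s$, and match the segments $p_{t-1}p_t$ and $p_sp_t$ linearly. This matches $P\langle s,t\rangle$ to $p_sp_t$ with width at most $\mu$, which proves a).

Now suppose that $p_sp_t$ meets $B(q,R)$ and is not the last edge. Then $P\langle s,t\rangle$ has a point in $B(q,R+\mu)$ and has length at least $\mu$. Any piece of it of length $\mu$ through that point lies in $B(q,R+2\mu)$. The pieces for different edges do not overlap along $P$, so there are at most $c(R+2\mu)/\mu$ of them.
\end{proof}

This is the only proof in which the definition of packedness is used.

\subsection{Fuzzy decider}
\label{section:fuzzy}

Write $K=u_1\ldots u_\ell$, where $\ell\leq n$, and fix $r>0$. A point $(x,y)\in[1,\ell]\times[1,m]$ is \emph{free} if $\|K(x)-Q(y)\|\leq r$. It is \emph{reachable} if a monotone path of free points leads to it from $(1,1)$. The \emph{cell} $(i,j)$, in column $i$ and row $j$, is the square $[i,i+1]\times[j,j+1]$. A cell is reachable if it contains a reachable point. A monotone path from $(1,1)$ first meets a cell on its left or bottom side, so every reachable cell has a reachable point on one of these two sides.

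We bound the number of reachable cells in Section~\ref{section:counting}, and visit them in Section~\ref{section:visiting}.

\subsubsection{Counting the reachable cells}
\label{section:counting}

\begin{lemma}
\label{lemma:count}
If every ball of radius $3r$ meets at most $k$ edges of $K$, then for every curve $Q$ with $m$ vertices, at most $k(\ell+m)$ cells are reachable.
\end{lemma}

\begin{proof}
Call the cell $(i,j)$ \emph{near} if the edge $u_iu_{i+1}$ meets $B(q_j,3r)$, and \emph{far} otherwise. Each row has at most $k$ near cells. It remains to show that each column has at most $k$ reachable far cells.

Fix a column $i$ that has such cells, and let $J$ be the set of their rows. A far cell has no free point on its bottom side. So for each $j\in J$ there is a reachable point $(i,y_j)$ with $j<y_j\leq j+1$. Let $\gamma$ be a monotone path of free points from $(1,1)$ to the highest of these points. For each $j\in J$, choose a point $(x_j,y_j)$ on $\gamma$. Both $K(x_j)$ and $u_i$ are within distance $r$ of $Q(y_j)$, so
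\[
K(x_j)\in B(u_i,2r).
\]
Assign to $j$ an edge of $K$ whose parameter interval contains $x_j$. At most $k$ edges meet $B(u_i,2r)$, so it suffices to show that no edge is assigned twice.

Suppose that $j<j'$ are assigned the same edge. Since $y_j\leq j'<y_{j'}$, the path $\gamma$ contains a point $(x,j')$ with $x_j\leq x\leq x_{j'}$. Then $K(x)$ lies on the segment from $K(x_j)$ to $K(x_{j'})$, and hence in the convex set $B(u_i,2r)$. As $(x,j')$ is free, we get $\|q_{j'}-u_i\|\leq3r$. So the cell $(i,j')$ is near, a contradiction.
\end{proof}

Reachability is essential here. Suppose that $r=1$, that $K$ is a straight line divided into unit edges, and that each edge of $Q$ runs from one end of $K$ to the other. Then $k$ is a constant, yet every cell contains a free point.

\subsubsection{Visiting the reachable cells}
\label{section:visiting}

The following procedure is standard, and we include it for completeness.

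\begin{fact}[\cite{AG,DHW}]
\label{fact:visit}
One can decide whether $(\ell,m)$ is reachable in $O(\ell+m+M)$ time, where $M$ is the number of reachable cells.
\end{fact}

\begin{proof}
The free points of a cell form a convex set. Hence a free point of the cell is reachable exactly when some reachable point on the left or bottom side is at most as large in both coordinates. It follows that the reachable points on each side form an interval, and that the intervals on the left and bottom sides determine those on the right and top sides in $O(1)$ time. On the lines $x=1$ and $y=1$, the reachable points form initial segments, which we find by a scan.

Process the rows from bottom to top. For the current row we have a sorted list of the cells with a non-empty bottom interval. Start at the first cell of the row if its left interval is non-empty, and otherwise at the first listed cell. After processing a cell, move to its right neighbour if their common interval is non-empty, and otherwise jump to the next listed cell. The non-empty top intervals give the sorted list for the next row. This visits exactly the reachable cells, in $O(1)$ time each.
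\end{proof}

Together, the three statements give a fuzzy decider, in the terminology of~\cite{GMW}.

\begin{theorem}[Fuzzy decider]
\label{theorem:fuzzy}
Let $P$ be a $c$-packed curve with $n$ vertices, let $Q$ be any curve with $m$ vertices, and let $0<\mu\leq r$. In $O(c(n+m)r/\mu)$ time, one can correctly report either $(i)$~$d_F(P,Q)\leq r+\mu$ or $(ii)$~$d_F(P,Q)\geq r-\mu$.
\end{theorem}

\begin{proof}
Compute $K$ and apply Fact~\ref{fact:visit}. If $(\ell,m)$ is reachable, then $d_F(K,Q)\leq r$ and we report $(i)$. Otherwise $d_F(K,Q)\geq r$ and we report $(ii)$. Both answers are correct by Lemma~\ref{lemma:simplification}a and the triangle inequality. By Lemma~\ref{lemma:simplification}b, we may take $k=O(cr/\mu)$ in Lemma~\ref{lemma:count}, which gives the running time.
\end{proof}

\section{Optimisation algorithm}
\label{section:optimisation}

Let $r^*=d_F(P,Q)$. Section~\ref{section:estimate} finds an interval that contains $r^*$, and Section~\ref{section:bisection} shrinks it with the fuzzy decider.

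\subsection{A rough estimate}
\label{section:estimate}

For a first estimate, it is enough to let the dog and its owner walk at the same speed.

\begin{lemma}
\label{lemma:estimate}
For any two curves $P$ and $Q$, one can compute in $O(n+m)$ time a number $U$ with $r^*\leq U\leq2(n+m)r^*$.
\end{lemma}

\begin{proof}
By symmetry, assume that the length $L$ of $P$ is at least that of $Q$. For $s\in[0,L]$, let $\hat P(s)$ and $\hat Q(s)$ be the points at arc length $s$ along the two curves, where $\hat Q(s)=q_m$ if $s$ exceeds the length of $Q$. Define
\[
U=\max_{0\leq s\leq L}\|\hat P(s)-\hat Q(s)\|.
\]
This is the width of a matching, so $U\geq r^*$. The distance is convex in $s$ between consecutive values at which one of the curves has a vertex. We can therefore find $U$ by merging the two sorted lists of these values.

Take any matching, say of width $\rho$, and any $s\in[0,L]$. The prefix of $P$ of length $s$ is matched to a prefix of $Q$, of some length $t$. The first prefix consists of fewer than $n$ segments, and the matching cuts the second prefix into corresponding subcurves. The endpoints of each subcurve are within $\rho$ of those of its segment, so the subcurve is shorter than the segment by at most $2\rho$. Summing gives $s-t\leq2(n-1)\rho$, and in the same way $t-s\leq2(m-1)\rho$. Therefore
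\[
\|\hat P(s)-\hat Q(s)\|\leq\|\hat P(s)-\hat Q(t)\|+|s-t|\leq2(n+m)\rho.
\]
Taking the maximum over $s$ and the infimum over matchings completes the proof.
\end{proof}

\subsection{Approximating the Fr\'echet distance}
\label{section:bisection}

The algorithm is a bisection in which the allowed error is a quarter of the current interval.

\begin{enumerate}
\item Set $a=0$ and $b=U$.
\item While $b>(1+\varepsilon)a$, run the fuzzy decider with $r=(a+b)/2$ and $\mu=(b-a)/4$. If it reports $(i)$, set $b=r+\mu$. If it reports $(ii)$, set $a=r-\mu$.
\item Return $b$.
\end{enumerate}

\begin{theorem}
\label{theorem:main}
Let $P$ be a $c$-packed curve with $n$ vertices and $Q$ any curve with $m$ vertices in $\mathbb R^d$, and let $0<\varepsilon\leq1$. The algorithm returns a number $b$ with $d_F(P,Q)\leq b\leq(1+\varepsilon)d_F(P,Q)$ in
\[
O\big(c(n+m)(\varepsilon^{-1}+\log(n+m))\big)
\]
time.
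\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:estimate} and Theorem~\ref{theorem:fuzzy}, we have $0\leq a\leq r^*\leq b$ throughout. On termination, $r^*\leq b\leq(1+\varepsilon)a\leq(1+\varepsilon)r^*$. If $r^*=0$, then $U=0$ and the algorithm stops at once, so assume $r^*>0$.

Let $w=b-a$. Initially $w\leq2(n+m)r^*$, and each round multiplies $w$ by $3/4$. At the start of a round we have $a<w/\varepsilon$, so $r^*\leq a+w<2w/\varepsilon$. Thus the values of $r^*/w$ over the rounds form a geometric sequence with ratio $4/3$, which starts at no less than $1/(2(n+m))$ and stays below $2/\varepsilon$. It has $O(\log((n+m)/\varepsilon))$ terms, and its sum is at most $8/\varepsilon$.

In each round, $r/\mu=2+4a/w\leq2+4r^*/w$. The sum of $r/\mu$ over all rounds is therefore $O(\varepsilon^{-1}+\log(n+m))$, and Theorem~\ref{theorem:fuzzy} gives the running time.
\end{proof}

The main theorem of Gudmundsson, Mai and Wong follows. As in their paper, we state it for $\varepsilon<\frac12$, since a better approximation also serves for larger $\varepsilon$.

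\begin{corollary}[Theorem~11 in the arXiv version of~\cite{GMW}]
\label{corollary:gmw}
For $0<\varepsilon<\frac12$, Problem~\ref{problem:main} can be solved in $O(T_sT_p\log m)$ time, where
\begin{align*}
T_s&=n\log^{d+1}n+c\varepsilon^{-1}n\log n+\varepsilon^{-2d}\log^2(1/\varepsilon)\,n\log^2n+mc^2\varepsilon^{-6}\log n\log\log n,\\
T_p&=\log^dn+c\varepsilon^{-1}+\varepsilon^{-2}\log n\log\log n.
\end{align*}
\end{corollary}

\begin{proof}
The second and fourth terms of $T_s$ give $T_s\geq c\varepsilon^{-1}(n+m)\log n$. Moreover, $T_p\geq1$ and $\log(n+m)=O(\log n\log m)$. So the running time in Theorem~\ref{theorem:main} is $O(T_sT_p\log m)$.
\end{proof}

The algorithm does not need to know $c$. If it is not known which curve is $c$-packed, one can run the algorithm for both choices in lockstep and return the first answer, because correctness does not depend on packedness. If $d$ is not fixed, each geometric operation takes $O(d)$ time, so the running time is multiplied by $d$. Theorem~\ref{theorem:main} thus also implies the main theorem of~\cite{CHHO}.

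\section{Conclusion}

We have shown that one $c$-packed curve is enough for the running time that Driemel, Har-Peled and Wenk obtained for two. The reason is that each row of the free space diagram has few near cells, and each column has few reachable far cells. Packedness enters only through Lemma~\ref{lemma:simplification}b, so the same proof applies to any class of curves whose simplifications have few edges in every small ball.

Two improvements that are known for a pair of $c$-packed curves are not covered by our proof. Can the dependence on $\varepsilon$ be lowered to roughly $\varepsilon^{-1/2}$, as in~\cite{BK}? Can the running time be made linear for constant $c$ and $\varepsilon$, as in~\cite{BDHR}?

\end{document}
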